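# On the Persistence of Rare Nonresonant Regions at Strong Transverse Field in a Disordered Quantum Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scardicchio and Sondhi recently measured the probability that the iterated Schrieffer–Wolff flow of a random Ising chain avoids all resonances. They found exponential decay in the length $L$ at weak transverse field $t$, and tentatively placed at $t\simeq0.08$ a transition to faster decay. We determine the threshold rigorously for the flow with a running cutoff. If step $k$ removes the spin flips of span at most $Db^k$, for any $D\ge1$ and $1<b<2$, the convergence probability lies between two exponentials in $L$ for every $0<t<2$, and vanishes for $t\ge2$. With no cutoff at all we obtain the lower bound $e^{-CL\ln 2L}$ for every $0<t<2$.

We also prove a statement that refers to no algorithm. At every $t>0$, the probability that the chain is diagonalized by a unitary with spatial decay rate $\mu$ is $e^{-\mu(L-1)+O(L)}$, uniformly in $\mu$. Fully localized regions are therefore only exponentially rare at all couplings. No assumption on level statistics is used.

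## I. Introduction

Anderson showed in 1958 that disorder can arrest the motion of a quantum particle [1]. Whether this survives interactions at finite energy density, as argued in Refs. [2], is the problem of many-body localization. In one dimension, Imbrie [3] gave a construction at weak coupling under an assumption of limited level attraction. New proofs under that assumption have recently been given by De Roeck, Hannani and Huveneers [4] and by Borgnia *et al.* [5]. The latter also remove the assumption for an Ising chain whose bond density diverges at zero.

A more limited question is how likely an interval is to be free of resonances altogether. Such intervals are the bottlenecks in the rare-region theory of subdiffusion [6], which requires their probability to be at least exponential in their length. De Roeck, Giacomin, Huveneers and Prośniak [7] (DRGHP) proved such a bound for sufficiently weak coupling.

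Scardicchio and Sondhi [8] (SS) studied this probability numerically for $L\le32$. They resolved it into the conditional probabilities $S_k(L)\simeq e^{-a_kL}$ of surviving step $k$ of a Schrieffer–Wolff (SW) flow. Their first three rates extrapolate to a common value near $t\simeq0.08$. With due caution, they read this as an avalanche transition at which $\sum_ka_k$ diverges and nonresonant regions acquire a probability $e^{-\mathrm{const}\,L\ln L}$.

Here we prove, for their model and their resonance criterion, that $\sum_ka_k$ is finite exactly when $t<2$. The flow we use has a running cutoff, which can be chosen to be inactive at all the sizes they simulated. We also show that the probability of a fully localized interval never becomes smaller than exponential, whatever $t$ is.

The mechanism is simple. Making all the bonds weak costs a fixed factor per site, and the flow of an isolated spin converges whenever it survives its first step. The work lies in showing that the bonds need not become weaker as $L$ grows. The theorem of DRGHP does not give this. It does not control the rotation angles of this flow, and its interactions are independent of the random fields, a property that the large single-spin rotations destroy.

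We therefore give a complete convergence proof. The geometric scales and the expansion of denominators into diagonal tails come from DRGHP, and matrix units are used for the bookkeeping as in Ref. [4]. The idea of averaging some denominators jointly, while paying for the others with overlaps, is Imbrie's. Fractional moments go back to Ref. [9]. The new technical step is a decomposition of each perturbative tree into pieces on which the denominators can be averaged one field at a time.

Section II states the results. Section III treats the first step and the isolated spin. Section IV expands the flow and defines the nonresonant event, Section V bounds products of denominators, and Section VI completes the proofs.

## II. Model, definition of resonance, and results

The Hamiltonian of SS is

$$H=\sum_{x=1}^Lh_xZ_x+\sum_{x=1}^{L-1}J_xZ_xZ_{x+1}+t\sum_{x=1}^LX_x ,$$

with $h_x,J_x$ independent and uniform on $[-1,1]$.

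Set $H^{(0)}=H$, and split $H^{(k)}=E^{(k)}+V^{(k)}$ into its diagonal and off-diagonal parts in the $Z$ basis. Write $V^{(k)}=\sum_SV_S^{(k)}$, where $V_S=X_Sf_S(Z)$ flips the set $S$. The *span* of $S$ is $s(S)=\max S-\min S+1$, and the energy denominator is $\partial_SE=X_SEX_S-E$.

Fix $D\ge1$ and $1<b<2$, and put $D_k=Db^k$. Step $k$ of the flow is

$$A^{(k)}=\sum_{s(S)\le D_k}V_S^{(k-1)}\frac1{\partial_SE^{(k-1)}},\qquad H^{(k)}=e^{A^{(k)}}H^{(k-1)}e^{-A^{(k)}}. \tag{1}$$

Nothing is discarded: longer flips stay in the Hamiltonian until the cutoff reaches them. For $L\le D$ the whole of $V$ is eliminated at each step, and (1) is the flow of SS without numerical truncations.

Following SS, a sample *survives* step $k$ if

$$\theta_k=\max_{s(S)\le D_k}\ \max_\sigma\frac{\|V_S^{(k-1)}\|}{|\partial_SE^{(k-1)}(\sigma)|}\le1 .$$

Sets with $V_S=0$ are omitted. The flow *converges* if it survives every step, $V^{(k)}\to0$, and $\sum_k\|A^{(k)}\|<\infty$. In that case $U=\lim_ke^{A^{(k)}}\cdots e^{A^{(1)}}$ makes $UHU^\dagger$ diagonal. Let $P_{\rm conv}$ be the probability of convergence.

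**Theorem 1.** *For $0<t<2$ and $1<b<2$ there is $C=C(t,b)$ such that, for all $D\ge1$ and $L\ge1$,*

$$e^{-CL\ln2D}\le P_{\rm conv}\le(1-t^3/8)^{L/2}.$$

*For $t\ge2$, $P_{\rm conv}=0$.*

Since $\prod_kS_k(L)\ge P_{\rm conv}$, the rates $a_k=-L^{-1}\ln S_k(L)$ obey $\sum_ka_k\le C\ln2D$, uniformly in $L$. The critical field is thus $t_c=2$ for every choice of $D$ and $b$. Taking $D=L$ gives $P_{\rm conv}\ge e^{-CL\ln2L}$ for the flow with no cutoff.

Call a unitary $U$ *$\mu$-local* if the following holds for every site $x$ and every operator $O$ on that site. Both $UOU^\dagger$ and $U^\dagger OU$ can be written as $\sum_{n\ge0}O_n$, with $O_n$ supported within distance $n$ of $x$ and

$$\|O_n\|\le e^{-\mu n}\|O\|\qquad(n\ge1).$$

Let $P_\mu$ be the probability that some $\mu$-local unitary diagonalizes $H$.

**Theorem 2.** *For every $t>0$ there is $C=C(t)$ such that, for all $\mu\ge0$ and $L\ge1$,*

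$$\big|\ln P_\mu+\mu(L-1)\big|\le CL .$$

## III. The first step and the isolated spin

### A. Upper bound on $P_{\rm conv}$

Survival of step 1 requires $|h_x\pm J_{x-1}\pm J_x|\ge t/2$ for all signs, where $J_0=J_L=0$. If the three moduli are $p\ge q\ge r$, then $0\le p-q+r\le p$. So survival requires $p\ge t/2$.

This has probability at most $1-t^3/8$ for $t<2$, and probability zero for $t\ge2$. The conditions at odd sites are independent, which proves both upper bounds in Theorem 1.

### B. One spin

Let $0<t<2$. For $L=1$, write $H^{(k)}=\omega_k(h)Z+\zeta_k(h)X$.

**Lemma 1.** *There are a compact interval $W\subset(t/2,1)$ of positive length and constants $c_0,C>0$ such that, on $W$ and for all $k\ge0$,*

$$\omega_k\ge c_0,\qquad c_0\le|\omega_k'|\le C,\qquad \frac{|\zeta_k|}{2\omega_k}\le1-c_0,\qquad|\zeta_k|+|\zeta_k'|\le Ce^{-c_03^k}.$$

*Proof.* Write $(\omega_k,\zeta_k)=\sqrt{h^2+t^2}\,(\cos\phi_k,\sin\phi_k)$. The generator is $\frac i2\tan\phi_k\,Y$, so

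$$\phi_{k+1}=\phi_k-\tan\phi_k,\qquad\phi_{k+1}'=-\phi_k'\tan^2\phi_k .$$

For $h>t/2$ we have $0<\phi_0<\phi_*=\arctan2$, and $\phi_*>1$. The function $(\tan\phi-\phi)/\phi^3$ increases on $(0,\pi/2)$, which gives

$$\frac{|\phi_{k+1}|}{\phi_*}\le\frac{2-\phi_*}{\phi_*}\left(\frac{|\phi_k|}{\phi_*}\right)^3 .$$

The prefactor is less than one. Hence $|\phi_k|$ decreases, and both $\phi_k$ and $\phi_k'$ are $O(e^{-c3^k})$ on compact subsets of $(t/2,\infty)$. This gives every claim except the lower bound on $|\omega_k'|$.

That bound holds for large $k$, because $\omega_k'\to h/\sqrt{h^2+t^2}$ uniformly. Each of the finitely many other $\omega_k$ is analytic on $(t/2,\infty)$, and is nonconstant because $\omega_k\ge h$. Choose $W$ to avoid the zeros of their derivatives. ∎

### C. Parameters

From now on $C$ denotes constants that depend only on $t$ and $b$. We set

$$\kappa=C_*\ln2D,\qquad k_1=\lceil2\ln\kappa\rceil ,$$

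where $C_*=C_*(t,b)$ is chosen last and large. No constant $C$ depends on $C_*$. We may therefore assume that any expression $Ck_1^C$ is a small fraction of $\kappa$. Note also that $3^{k_1}\ge\kappa^2$.

With $\beta=1+b/2\in(b,2)$, define the scales

$$\ell_k=\min\{D_k,\ \ell_*\beta^{k-k_1}\},\qquad k\ge k_1 .$$

The constant $\ell_*$ depends only on $b$ and is fixed in Sec. VI B. For large $C_*$ we have $\ell_{k_1}=\ell_*$, and in all cases $b\le\ell_k/\ell_{k-1}\le\beta$.

Given $\mu\ge0$, put $\mu_0=\mu+(\ell_*+3)\kappa$. We restrict the disorder to

$$h_x\in W,\qquad|J_x|\le e^{-\mu_0-\kappa}. \tag{2}$$

This event has probability at least $e^{-\mu(L-1)-C\kappa L}$. We fix any bonds satisfying (2), and regard the fields as independent and uniform on $W$.

## IV. Expansion of the flow and the nonresonant event

### A. Terms

A *term* $T$ is a coefficient $c_T$ times a matrix unit $|\tau\rangle\langle\sigma|$ on an interval $I_T$. It flips the sites where $\sigma$ and $\tau$ differ. We represent operators by lists of terms.

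The product of two overlapping terms is zero or a term on the union of their intervals. We expand a commutator of two terms into its two products if one of the terms flips a site of the overlap. Otherwise the commutator vanishes and we omit it.

For an interval $B$, let $E_B$ be the sum of the diagonal terms with $I_T\subset B$. Consider a term $T$ to be eliminated, with interval $[i_0,j_0]$ and flip set $S$. For $[i,j]\supset[i_0,j_0]$ put $\Delta(i,j)=\partial_SE_{[i,j]}$ and $f=1/\Delta$. Define

$$\nabla_lf(i,j)=f(i,j)-f(i+1,j),\qquad\nabla_rf(i,j)=f(i,j)-f(i,j-1).$$

Then

$$f(1,L)=f(i_0,j_0)+\sum_{i<i_0}\nabla_lf(i,j_0)+\sum_{j>j_0}\nabla_rf(i_0,j)+\sum_{i<i_0,\ j>j_0}\nabla_r\nabla_lf(i,j).$$

With $M(i,j)=f(i,j)f(i+1,j)$ we have $\nabla_lf=-M\,\nabla_l\Delta$, and similarly on the right. The mixed difference is evaluated by

$$\nabla_r\nabla_lf(i,j)=-M(i,j)\,\nabla_r\nabla_l\Delta(i,j)-\nabla_rM(i,j)\,\nabla_l\Delta(i,j-1),$$

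$$\nabla_rM(i,j)=f(i+1,j)\,\nabla_rf(i,j)+f(i,j-1)\,\nabla_rf(i+1,j).$$

A difference of $\Delta$ is a sum of $\partial_ST'$ over diagonal terms $T'$ with prescribed endpoints, and $T\,\partial_ST'=[T',T]$. The generator is therefore a signed sum of the expressions

$$T,\qquad[T',T],\qquad[T'',[T',T]], \tag{3}$$

each occurring at most twice and carrying at most three denominators $\partial_SE_B$. Each box $B$ contains $S$ and lies inside the interval of the resulting term. The denominators thus become numbers, which we absorb into the coefficient.

We call $T$ the *centre* and $T',T''$ the *tails*. A tail meets $S$ and always protrudes from the interval to which it is attached. In particular, single-site terms are never tails.

Let $V_{\rm per}$ be the eliminated part of $V^{(k-1)}$, and $V_{\rm rest}$ the remainder. Since $[A^{(k)},E^{(k-1)}]=-V_{\rm per}$,

$$H^{(k)}=E^{(k-1)}+V_{\rm rest}+\sum_{n\ge1}\frac1{n!}\,\mathrm{ad}^n_{A^{(k)}}\Big(V_{\rm rest}+\frac n{n+1}V_{\rm per}\Big). \tag{4}$$

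Equations (3) and (4) define the lists recursively. The terms inside an interval $B$ are exactly those of the flow of the chain restricted to $B$. They depend only on the fields in $B$.

Through step $k_1$ we combine terms with the same interval and matrix unit. The single-site terms then add up to $\sum_x(\omega_k(h_x)Z_x+\zeta_k(h_x)X_x)$, and $\Phi^{(k)}$ denotes the list of the other terms.

After step $k_1$ we stop combining terms, and $\Phi^{(k)}$ denotes the list for $H^{(k)}-\sum_x\omega_{k_1}(h_x)Z_x$. Its terms are built from *leaves*, which are the terms of $\Phi^{(k_1)}$ and of $\sum_x\zeta_{k_1}(h_x)X_x$. A leaf has *order* $N=|I|+\ell_*$, and orders add under products.

### B. Norms

We use weighted norms of a standard kind; see for example Ref. [10]. Suppose each term has a weight $p_T\ge0$ and a size $n_T\ge|I_T|-1$. Suppose that under products the weights are submultiplicative and the sizes subadditive. Put

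$$\|\Psi\|_\nu=\sup_x\sum_{T\in\Psi:\ x\in I_T}p_Te^{\nu n_T}.$$

**Lemma 2.** *For $0<\eta\le\nu$,*

$$\|[A,\Psi]\|_{\nu-\eta}\le4(1+1/\eta)\|A\|_\nu\|\Psi\|_\nu .$$

*If also $\eta\ge8e\|A\|_\nu$, then*

$$\sum_{n\ge1}\frac1{n!}\|\mathrm{ad}_A^n\Psi\|_{\nu-\eta}\le\frac{8e^{1+\eta}}\eta\|A\|_\nu\|\Psi\|_\nu\le e^\eta\|\Psi\|_\nu .$$

*Proof.* In each product one factor contains $x$, and the other contains one of the $|I|$ sites of the first. Since $|I|e^{-\eta n}\le1+1/\eta$, the first bound follows. Apply it $n$ times with decrement $\eta/n$, and use $(1+n/\eta)^n/n!\le e^\eta(e/\eta)^n$. The remaining sum is geometric. ∎

We also need Lipschitz bounds. For field configurations $h,h'$ that differ only at a site $y$, set

$$|c|_*=\max\{|c(h)|,|c(h')|\}+\frac{|c(h)-c(h')|}{|h_y-h_y'|},$$

omitting the quotient if $h=h'$. This is submultiplicative. Unless stated otherwise, we take $p_T=|c_T|_*$ and $n_T=|I_T|-1$.

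### C. The nonresonant event

The event controls many denominators at once. We first describe a way of listing them with little entropy.

A *label* in an interval $R$ consists of:

- a step $k\ge1$ and intervals $B\subset I\subset R$;
- a set $F\subset I$ that is the union of an initial and a final segment of $I$, possibly empty;
- a pair of spin configurations on $F$.

Its weight is $g=k^{-2}|I|^{-4}8^{-|F|}$. A *code* in $R$ is a base pair of configurations on $R$ together with a finite set of labels.

A code assigns a pair $(\sigma,\tau)$ on $I$ to each label, in order of decreasing $k$. The *reference* of a label is the label of smallest larger step whose interval contains $I$, or the base pair if there is none. Restrict the pair of the reference to $I$, and overwrite it on $F$ with the label's own values.

A code is *admissible* if references are unique and the following two conditions hold.

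1. The pair of each label differs on a nonempty set $S\subset B$.
2. One can choose a *witness* $y\in S$ for each label so that the box $B$ of any label contains the witnesses of at most 24 other labels of equal or larger step.

We now define sets $G_k(\Lambda)\subset W^\Lambda$ for all intervals $\Lambda$, starting from $G_0(\Lambda)=W^\Lambda$. For a label of step $k$ with $h|_B\in G_{k-1}(B)$, put

$$\Delta=E_B^{(k-1)}(\tau)-E_B^{(k-1)}(\sigma),\qquad\psi=\max\{1,1/|\Delta|\}.$$

If $h|_B\notin G_{k-1}(B)$, put $\psi=1$. In both cases $\psi$ depends only on the fields in $B$. Define

$$\Xi_{R,k}=\sum_{\substack{\text{admissible codes in }R\\ \text{with all steps}\ \le k}}\ \prod_{\text{labels}}g\,\psi^{1/50},$$

$$G_k(\Lambda)=\{h:\ \Xi_{R,k}\le e^{K|R|}\text{ for all intervals }R\subset\Lambda\}. \tag{5}$$

Here $K=\ln40+11C_0$ and $C_0=1+2/(c_0|W|)$. The sets $G_k$ decrease with $k$.

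**Proposition 3.** *Let $C_*$ be large, and let $h,h'\in G_k(\Lambda)$ differ in at most one coordinate. Then the first $k$ steps of the flow on $\Lambda$ are well defined and are survived, all the lists converge absolutely, and*

$$\sup_x\sum_{T\in\Phi^{(k)}:\ x\in I_T}|c_T|_*\,e^{\kappa|I_T|/3}\le3 . \tag{6}$$

The proof is by induction on $k$, with $k=0$ given by (2). Assume the proposition through $k-1$, so that $G_k$ is defined. We first draw three consequences for the denominators of steps up to $k$.

*Transversality.* If $y\in S$, the single-site field contributes $\pm2\omega_j(h_y)$ to $\Delta$, with $j=\min\{k-1,k_1\}$. By (6), the other terms have Lipschitz constant at most $6e^{-\kappa/3}$. So for two points of $G_{k-1}(B)$ that differ only at $y$,

$$|\Delta(h)-\Delta(h')|\ge c_0|h_y-h_y'| . \tag{7}$$

*Inversion.* The Lipschitz constant of $\Delta$ in any one field is at most $C$. Hence

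$$|1/\Delta|_*\le C\,\psi(h)\,\psi(h'). \tag{8}$$

*A single denominator.* On $G_k$, every denominator of step $k$ and span $s$ obeys

$$\ln\psi\le C(s+\ln k), \tag{9}$$

whatever its box. To see this, let $m=s+\lceil\ln k\rceil$. Let $B'$ be the part of $B$ within distance $m$ of $[\min S,\max S]$, so that $|B'|\le3m$. A code with one label and $R=I=B'$ gives $|\Delta_{B'}|\ge e^{-Cm}$ by (5). By (6), replacing $B'$ with $B$ changes the denominator by at most $6se^{-\kappa m/3}$. This is less than half the lower bound, and (9) follows.

## V. Products of denominators

Using (9) for every denominator would cost a factor $e^{C}$ per site at each step, and the decay rate would eventually be exhausted. This section shows that the total cost per unit of order is bounded.

For $k>k_1$, a term of $\Phi^{(k)}$ or $A^{(k)}$ is described by a binary tree. Each node $v$ has a matrix unit, an interval $I_v$, a flip set $S_v$ and an order $N_v$. An inner node $u$, called a *merge*, is the product of its two children. Let $Q_u$ be the overlap of their intervals. By construction:

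**(M)** The set $Q_u$ contains a site flipped by a child. Outside $Q_u$, the pair of configurations of $u$ is inherited from the child that covers the site.

Each merge is made at some step, and these steps do not decrease towards the root. Two nodes are *unrelated* if neither is an ancestor of the other.

A *generator node* $v$ of step $k_v$ is a node that enters the tree as a term of $A^{(k_v)}$. Unless $v$ is the root, its parent is a merge of step $k_v$ in which neither child is a tail. Generator nodes above $v$ have strictly larger steps. Put $\ell(v)=\ell_{k_v-1}$, and let $\xi_v$ be the largest value of $\ln\psi$ among the at most three denominators attached to $v$ in (3).

**Lemma 4.** *On $G_k$, every such tree of order $N$ satisfies*

$$\sum_v\xi_v\le C(\ln2D+k_1)N .$$

The proof occupies the rest of this section.

### A. Accounting for the order

A new term in (4) has $n+1\ge2$ *inputs*: the innermost term of $V$ and the $n$ centres. Call an input at step $j$ *short* if $|I|<\ell_{j-1}/2$. Let $\Sigma_T$ be the sum of $\ell_{j-1}$ over all short inputs, at all steps $j$, in the tree of $T$. Put $\vartheta=1-\beta/2\in(0,\frac12)$.

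We claim that a term present after step $j$ satisfies

$$N_T-\vartheta\Sigma_T\ge|I_T|,\qquad\text{and also}\quad N_T-\vartheta\Sigma_T\ge\ell_j\ \text{ if }T\text{ is off-diagonal.} \tag{10}$$

This holds for leaves. It persists for terms that are carried over, because a term of $V_{\rm rest}$ has $|I_T|>D_j\ge\ell_j$.

Consider a new term with $m$ short inputs, and let $\Sigma'$ be the total $\Sigma$ of its inputs and tails. By induction,

$$N_T-\vartheta\Sigma'\ge\sum_{\rm inputs}\max\{|I|,\ell_{j-1}\}+\sum_{\rm tails}|I| .$$

The right side is at least $|I_T|+m\ell_{j-1}/2$. It is also at least $(n+1)\ell_{j-1}\ge\ell_j+\vartheta(n+1)\ell_{j-1}$. Since $\Sigma_T=\Sigma'+m\ell_{j-1}$, this proves (10). It is here that we need $\beta<2$, and hence $b<2$.

Call a merge $u$ of step $j$ *short* if a child that is not a tail has length less than $\ell_{j-1}/2$. Set $d_u=|Q_u|+\ell_{j-1}$ for a short merge, and $d_u=|Q_u|$ otherwise. Then

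$$\sum_u|Q_u|\le N,\qquad\sum_ud_u\le CN . \tag{11}$$

The first sum equals the total length of the leaves minus the length of the root. For the second, charge each short merge to the last input added to its short child. That input is short. It is charged at most four times: by its two tail merges and by two commutators in (4). Now use (10). If the root is a generator node, its own tail merges add at most $2N$.

The generator nodes of step $j$ are pairwise unrelated. Their orders are at least $\ell_{j-1}$ and sum to at most $N$. Using $\ln|I_v|\le N_v/\sqrt{\ell(v)}$ and the geometric growth of the scales, we get

$$\sum_v\ln k_v\le Ck_1N,\qquad\sum_v\ln|I_v|\le CN . \tag{12}$$

There are at most $C(\ln2D+k_1)$ steps $j$ with $\ell_j<D_j$. By (9) and (12), their generator nodes contribute no more than Lemma 4 allows. Call the other generator nodes *late*. For these, (9) gives

$$\xi_v\le C\ell(v). \tag{13}$$

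### B. Sheets

In a tree with root $\rho$, call a node *exposed* if some site of its interval is covered by no leaf outside its own subtree. Ancestors of exposed nodes are exposed. The exposed nodes form the *sheet* of $\rho$.

Repeat this construction within the subtree of each maximal unexposed node, ignoring the leaves outside that subtree. This partitions all the nodes into sheets.

**(E)** No site belongs to three pairwise unrelated nodes of one sheet.

Indeed, among three intervals with a common point, one lies in the union of the other two. Its node would not be exposed.

The roots of the sheets satisfy

$$\sum_\rho|I_\rho|\le3N . \tag{14}$$

To prove this, fix a sheet and a site $y$, and let $n_y$ count the merges of the sheet with $y\in Q_u$. Cut the tree at the maximal unexposed nodes. The nodes containing $y$ branch exactly at those $n_y$ merges, so at most $n_y+1$ terminal nodes contain $y$. If one of them is unexposed, then $n_y\ge1$. So at most $2n_y$ new roots contain $y$. Summing over sites and sheets and using (11) gives (14).

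*Discard* a late node $v$ in either of two cases:

- $v$ is the root of its sheet;
- $I_v$ contains an endpoint of $Q_u$ for a merge $u$ of its sheet with $d_u\ge\ell(v)/8$.

In the first case, either $v$ is the root of the whole tree and $\ell(v)\le N$, or its parent $u$ gives $\ell(v)\le d_u+2|I_v|$. In the second case, (E) shows that a given $u$ discards at most four nodes per step. The sum of their $\ell(v)$ is geometric and at most $Cd_u$. By (11), (13) and (14), the discarded nodes contribute at most $CN$ to $\sum\xi_v$.

Call the remaining late nodes *clean*. They have the following property.

**(P)** Let $v$ be clean, and let $u$ be a proper ancestor of $v$ in its sheet with $Q_u\cap I_v\ne\emptyset$. Then $u$ is not short, $|Q_u|<\ell(v)/8$, and $Q_u$ is a final segment of one child's interval and an initial segment of the other's.

Since $v$ is exposed, $I_v\not\subset Q_u$, so $I_v$ contains an endpoint of $Q_u$. Cleanliness gives $d_u<\ell(v)/8$. The step of $u$ is at least $k_v$, so $u$ cannot be short. A child that is not a tail is then longer than $Q_u$, and a tail protrudes by construction. So neither child's interval contains the other's, which proves (P).

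### C. Witnesses

Apply (P) to the parent of a clean node $v$. Both $v$ and its sibling extend beyond their overlap by more than $3\ell(v)/8$ sites, on opposite sides. If the sibling lies to the right, call $v$ *right-facing* and set $y_v=\max S_v$. Otherwise set $y_v=\min S_v$.

*Claim.* For a clean node $w$, at most 24 other clean nodes $v$ of its sheet have $k_v\ge k_w$ and $y_v\in I_w$.

Such a $v$ is either an ancestor of $w$ or unrelated to it. In the second case $I_v\not\subset I_w$, because $v$ is exposed. In both cases $I_v$ contains an endpoint of $I_w$. By (E), the nodes of the sheet that contain a given site lie on at most two paths to its root.

There are two endpoints, two paths and two orientations. If the claim failed, there would therefore be four such nodes $v_1,\dots,v_4$ with the same orientation, each a proper ancestor of the preceding one. By symmetry take them right-facing. With $q_i=\max I_{v_i}$, we have

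$$q_{i+1}-q_i>3\ell(v_i)/8 . \tag{15}$$

First, $\max I_w\le q_2$. Otherwise $w$ and $v_2$ would be unrelated. Both their intervals would contain $[q_1,q_2]$, since $y_{v_1}\in I_w$ and $y_{v_1}\le q_1$. The overlap at their lowest common ancestor would then violate (P) for $w$.

Next let $u$ be the parent of $v_3$, so that $Q_u$ is a final segment of $I_{v_3}$. It cannot meet $I_{v_2}$, since it would then contain $[q_2,q_3]$, contrary to (15) and to (P) for $v_2$. So $Q_u$ lies to the right of $q_2$.

Now $\max S_{v_3}=y_{v_3}\le q_2$, so $v_3$ flips no site of $Q_u$. By (M), its sibling flips some $z\in Q_u$, and hence $u$ flips $z$.

No higher merge $u'$ of the sheet has $z\in Q_{u'}$. If one did, (P) for $v_3$ would make $Q_{u'}\cap I_u$ an end segment of $I_u$ with fewer than $\ell(v_3)/8$ sites. But $I_u$ has more than $3\ell(v_3)/8$ sites on each side of $z$.

By (M), $v_4$ therefore flips $z$. This gives $y_{v_4}\ge z>q_2\ge\max I_w$, a contradiction. The claim is proved.

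### D. Each sheet defines a code

For a sheet with root $\rho$, take $R=I_\rho$ and use the pair of $\rho$ as the base pair. Give each clean node $v$ a label with step $k_v$, interval $I_v$, and the box of a denominator that attains $\xi_v$.

Let $\hat v$ be the nearest clean proper ancestor of $v$ in the sheet, or $\rho$ if there is none. Let $F_v$ be the union of the sets $Q_u\cap I_v$ over the merges $u$ strictly above $v$, up to and including $\hat v$. By (P), $F_v$ is the union of an initial and a final segment of $I_v$. Record the pair of $v$ on $F_v$.

Since $v$ is exposed, any clean node of larger step in the sheet whose interval contains $I_v$ is an ancestor of $v$. So the reference of the label is given by $\hat v$. By (M), the pairs of $v$ and $\hat v$ agree on $I_v\setminus F_v$. The code thus reproduces the pair of every clean node, and it is admissible by the claim.

Keeping only this code in (5) gives

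$$\frac1{50}\sum_{v\ \rm clean}\xi_v\le K|I_\rho|+\sum_{v\ \rm clean}\big(2\ln k_v+4\ln|I_v|+|F_v|\ln8\big).$$

The clean nodes to whose $F_v$ a given merge $u$ contributes are pairwise unrelated. By (E), it follows that $\sum_v|F_v|\le2\sum_u|Q_u|$. Summing over the sheets and using (11), (12) and (14) proves Lemma 4. ∎

There are at most $N$ generator nodes. So by (8) and Lemma 4, applied at both $h$ and $h'$, we have for large $C_*$

$$\prod_{\text{denominators of steps}\ >k_1}|1/\Delta|_*\le e^{\kappa N/2}. \tag{16}$$

## VI. Locality of the flow and the convergence probability

We now close the induction for Proposition 3 and deduce the theorems.

### A. The steps $k\le k_1$

We show that $\|\Phi^{(k)}\|_{\mu_k}\le1$, where $\mu_{k-1}-\mu_k\le Ck^C$. For $k=0$ this follows from (2).

Assume the bound at $k-1$. Then $\|V^{(k-1)}\|_{\mu_{k-1}}\le C$. By (8) and (9), the denominators of a generator term on $I$ contribute at most $(ke^{|I|})^C$. Equation (3) and Lemma 2 give

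$$\|A^{(k)}\|_{\mu_{k-1}-C}\le Ck^C . \tag{17}$$

Apply the second part of Lemma 2 to (4), with $\eta$ a sufficiently large multiple of $k^C$. The new terms have norm at most $e^{Ck^C}$. Those on a single site belong to the isolated-spin flow. All terms of $\Phi^{(k)}$ have size at least one, so a further reduction of the exponent by $Ck^C$ brings its norm back to one.

The total reduction is at most $Ck_1^C\le\kappa$. Hence $\mu_k\ge\mu+(\ell_*+2)\kappa$, which implies (6).

For a single flip, the angle is at most

$$\frac{|\zeta_{k-1}|+3e^{-\kappa/3}}{2\omega_{k-1}-6e^{-\kappa/3}}<1,$$

by Lemma 1. For any other flip, of span $s$, it is at most $3e^{-\kappa s/3}(k_1e^s)^C<1$. So the step is survived.

### B. The steps $k>k_1$

Here we use a second choice of weights and sizes. Give a leaf the weight $|c|_*e^{\mu(|I|-1)+(\kappa-1)N}$. Give any other term the product of the weights of its leaves and of its numerical factors from (4), with no denominators. Take $n_T=N_T$, and denote the resulting norm by $\|\cdot\|^\circ_\nu$.

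The leaves have norm at most 2 at $\nu=1$. For $|I|\ge2$ this follows from Sec. VI A and $|I|+\ell_*\le(\ell_*+2)(|I|-1)$. For $|I|=1$ it follows from $|\zeta_{k_1}|_*\le Ce^{-c_0\kappa^2}$.

Suppose the list has norm at most 3 at exponent $\nu$ before step $k$, and put $\eta_k=\ell_{k-1}^{-1/2}$. By (10), (3) and Lemma 2,

$$\|V^{(k-1)}\|^\circ_{\nu-\eta_k}\le3e^{-1/\eta_k},\qquad\|A^{(k)}\|^\circ_{\nu-3\eta_k}\le C'\eta_k^{-2}e^{-1/\eta_k},$$

where $C'$ is a numerical constant.

Choose $\ell_*$ so large that $4\sum_k\eta_k\le1$, that the second bound is at most $\eta_k/(8e)$, and that $3e^{\eta_k-1/\eta_k}\le\eta_k$. This choice depends only on $b$. By Lemma 2, the new terms in (4) then have norm at most $\eta_k$ at exponent $\nu-4\eta_k$. Thus the norm never exceeds $2+\sum_k\eta_k\le3$, and the exponent stays nonnegative.

Now restore the denominators with (16). This gives

$$\sup_x\sum_{T:\ x\in I_T}|c_T|_*\,e^{\mu(|I_T|-1)+\kappa N_T/3}\le3 \tag{18}$$

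for both $\Phi^{(k)}$ and $A^{(k)}$. It implies (6).

By (9), (10) and (18), the angle of a flip of span $s$ is at most

$$3\exp\Big[-\frac\kappa3\max\{s,\ell_{k-1}\}+C(s+\ln k)\Big].$$

Since $\ln k\le\ln k_1+C\ell_{k-1}$, this is less than one. Proposition 3 is proved. ∎

### C. Convergence and locality of $U$

On $G=\bigcap_kG_k([1,L])$, Eqs. (10) and (18) show that $V^{(k)}\to0$ and $\sum_k\|A^{(k)}\|<\infty$. So the flow converges.

Return to the first choice of norm. By (17) and (18), $\|A^{(k)}\|_{\mu+\kappa/4}\le\alpha_k$, where $\alpha_k=Ck^C$ for $k\le k_1$ and $\alpha_k=3e^{-\kappa\ell_{k-1}/12}$ for $k>k_1$.

Conjugate a single-site operator $O$ by the unitaries $e^{\pm A^{(k)}}$, in increasing or decreasing order of $k$. At each conjugation apply Lemma 2 with $\eta=8e\alpha_k+\sqrt{\alpha_k}$. The exponent falls in total by at most $Ck_1^C\le\kappa/8$. The norm, initially at most $4\|O\|$, grows by a factor of at most $e^{Ck_1^C}$.

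Every resulting term contains the site of $O$. Therefore

$$\sum_{T:\ |I_T|\ge2}|c_T|\,e^{\mu(|I_T|-1)}\le4e^{Ck_1^C-\kappa/8}\|O\|\le\|O\| .$$

Let $O_n$ collect the terms with $|I_T|=n+1$. The bound is uniform in the number of steps and the Hilbert space is finite dimensional, so it passes to the limit along a subsequence. Thus $U$ is $\mu$-local.

### D. Probability of the nonresonant event

Fix a label of an admissible code, and fix all fields except the one at its witness $y$. By (7), the values of $h_y$ for which $h|_B\in G_{k-1}(B)$ and $|\Delta|\le\epsilon$ have probability at most $2\epsilon/(c_0|W|)$. Integrating this tail bound gives

$$\mathbb E_{h_y}\,\psi^{1/2}\le C_0 .$$

Order the labels of the code by decreasing step. By admissibility, they can be colored greedily with 25 colors so that no box contains the witness of an earlier label of the same color. Within one color, integrate over the witness fields in this order. Each integration involves only one of the remaining factors. Hölder's inequality over the colors then gives

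$$\mathbb E\prod_{\rm labels}\psi^{1/50}\le C_0^{\#\,\rm labels}.$$

The weights of all labels with a given left endpoint of $I$ sum to at most

$$\sum_{k\ge1}k^{-2}\sum_{m\ge1}m^{-4}m^2\sum_{i,j\ge0}(4/8)^{i+j}=4(\pi^2/6)^2<11 .$$

There are $4^{|R|}$ base pairs. By monotone convergence, $\Xi_R=\lim_k\Xi_{R,k}$ satisfies $\mathbb E\,\Xi_R\le(4e^{11C_0})^{|R|}$. By Markov's inequality, the event $\mathcal B_R=\{\Xi_R>e^{K|R|}\}$ has probability at most $10^{-|R|}$. It depends only on the fields in $R$.

We use the Lovász local lemma [11]. Suppose that each of finitely many events $\mathcal B_R$ is independent of the family of its non-neighbors, and that there are $\pi_R\in[0,1)$ with

$$\mathbb P(\mathcal B_R)\le\pi_R\prod_{R'\sim R}(1-\pi_{R'}).$$

Then none of the events occurs with probability at least $\prod_R(1-\pi_R)$.

Let intersecting intervals be neighbors, and take $\pi_R=8^{-|R|}$. For each site, $\sum_{R\ni x}\pi_R\le8/49$. So the right side of the hypothesis is at least $(41/392)^{|R|}>10^{-|R|}$, and

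$$\mathbb P(G)\ge(41/49)^L .$$

This holds for every choice of bonds in (2). Multiplying by the probability of (2) gives

$$\mathbb P\big(\text{the flow converges and }U\text{ is }\mu\text{-local}\big)\ge e^{-\mu(L-1)-C\kappa L}. \tag{19}$$

Taking $\mu=0$ completes the proof of Theorem 1. ∎

### E. Proof of Theorem 2

*Lower bound.* Let $t>0$ be arbitrary. Rotate each spin so that $h_xZ_x+tX_x$ becomes $\sqrt{h_x^2+t^2}\,Z_x$. Run (1) on the rotated Hamiltonian with $D=1$ and $b=3/2$.

The conclusions of Lemma 1 hold with $W=[\frac12,1]$, $\omega_k=\sqrt{h^2+t^2}$ and $\zeta_k=0$. Each rotated bond consists of at most 16 terms. They depend only on its two fields and have $|c|_*\le C|J_x|$. So (2) again gives $\|\Phi^{(0)}\|_{\mu_0}\le1$.

These are the only properties of the initial Hamiltonian that we used, so (19) holds. Composition with single-site rotations preserves $\mu$-locality.

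*Upper bound.* We may assume $\mu\ge2$. Suppose that $UHU^\dagger$ is diagonal and $U$ is $\mu$-local. Then $U^\dagger Z_xU=\sum_nO_n$ commutes with $H$, and we may take each $O_n$ Hermitian.

Write $O_0=c+\mathbf v\cdot(X_x,Y_x,Z_x)$. The full sum has eigenvalues $\pm1$ and differs from $O_0$ by at most $2e^{-\mu}$, so $|\mathbf v|\ge1/2$. Moreover,

$$\|[H,O_0]\|\le\sum_{n\ge1}\|[H,O_n]\|\le C\sum_{n\ge1}ne^{-\mu n}\le Ce^{-\mu}.$$

The field at $x$ and the two adjacent bonds give contributions to $[H,O_0]$ that are orthogonal in the normalized Hilbert–Schmidt product. With $\mathbf m=(t,0,h_x)$, it follows that

$$|\mathbf v\times\mathbf m|\le Ce^{-\mu},\qquad|J_x|\,|\mathbf v\times\hat{\mathbf z}|\le Ce^{-\mu}.$$

The triangle inequality for the sines of angles between lines gives

$$t|\mathbf v|=|\mathbf v|\,|\mathbf m\times\hat{\mathbf z}|\le|\mathbf v\times\mathbf m|+|\mathbf m|\,|\mathbf v\times\hat{\mathbf z}| .$$

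Multiplying by $|J_x|\le1$ yields $|J_x|\le Ce^{-\mu}$ on every bond. Therefore $P_\mu\le(Ce^{-\mu})^{L-1}$. ∎

## VII. Conclusions and Discussion

### A. What has been shown?

For the chain of SS, the resonance rates of the flow (1) are summable throughout $0<t<2$, and their sum diverges as $t\to2$. With $D=32$ this flow coincides with theirs, apart from numerical truncations, at every size they studied. The extrapolated crossing of $a_1,a_2,a_3$ near $t=0.08$ therefore does not imply a divergence of the series.

Theorem 2 removes the dependence on the algorithm. No value of the transverse field makes fully localized intervals rarer than exponential. Their cost per site equals the prescribed decay rate, up to an additive constant.

A possible interpretation, which we have not proved, is that conditioning on survival progressively selects samples with weak bonds. The toy model of SS treats the denominators of successive steps as independent, and so omits this selection.

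### B. What remains open?

For the flow with no cutoff, our lower bound is only $e^{-CL\ln2L}$. We have not excluded the decay proposed by SS for that particular algorithm. If it does occur, Theorems 1 and 2 show that it comes from eliminating long flips too early, since localized samples remain exponentially probable.

Our constants are not quantitatively useful, and we do not improve the rate of DRGHP as $t\to0$. The proof also relies on the bond distribution having weight near zero. It does not address bonds bounded away from zero, or the localization of typical samples.
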